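\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Diff}{Diff}

\title{A Quaternionic Proof that Diffeomorphism Groups\\ of Compact 4-manifolds need not be Jordan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Csik\'os, Pyber and Szab\'o that $\Diff(M)$ is not Jordan when $M$ is the total space of an orientable $S^2$ bundle over $T^2$. One explicit change of coordinates, given by a quaternion-valued function without zeros, exhibits a non-abelian subgroup of order $p^3$ in $\Diff(M)$ for every odd prime $p$.
\end{abstract}

\section{Introduction}

Jordan proved that the finite subgroups of $GL(n,\mathbb C)$ have abelian subgroups whose index is bounded in terms of $n$. Accordingly, a group is said to have the \emph{Jordan property} if its finite subgroups have abelian subgroups of uniformly bounded index.

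Ghys conjectured that $\Diff(M)$ has this property whenever $M$ is a compact smooth manifold (see \cite{Fisher}). This is true in dimension $3$ \cite{Zimmermann}, and also for homology spheres and for connected manifolds of non-zero Euler characteristic \cite{RieraSpheres}. Csik\'os, Pyber and Szab\'o \cite{CPS} showed that it fails for the orientable $S^2$ bundles over the torus. We give a short proof of their result, in the following form.

\begin{thm}\label{main}
Let $M$ be diffeomorphic to the total space of a smooth orientable $S^2$ bundle over $T^2$, trivial or not. For every odd prime $p$, the group $\Diff(M)$ has a subgroup of order $p^3$ all of whose abelian subgroups have index at least $p$. In particular, $\Diff(M)$ is not Jordan.
\end{thm}

The proof in \cite{CPS} follows Zarhin \cite{Zarhin} in using Mumford's theta groups of holomorphic line bundles. Mundet i Riera \cite[\S 2.1]{Riera} replaced these by explicit actions of Heisenberg groups on circle bundles. The shortest earlier proof that we know, in \cite[\S 2]{CPS2}, also uses such actions; see \cite{Szabo} for other groups and manifolds. These proofs construct line or circle bundles of growing Chern number, pass to associated bundles, and apply a classification theorem to see that infinitely many of the total spaces are the same manifold.

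We start from the manifold itself and write the diffeomorphisms down. Chern numbers, associated bundles and the comparison of total spaces are all replaced by the single function \eqref{theta}, which serves for every $p$ and for both bundles. For $T^2\times S^2$, the argument uses no bundle theory and no algebraic topology. For the other manifold, we quote the classical description of $S^2$ bundles over $T^2$, only to recognize our model as the nontrivial bundle named in the theorem.

The choice of Heisenberg groups comes from \cite{Zarhin} and \cite{CPS}, and in the new coordinates our maps $a,b,c$ are given by the formulas of \cite[\S 2.1]{Riera}. The simplification lies in the coordinates. They give an explicit form to Mundet i Riera's observation \cite[\S 1]{Riera} that the example rests on the triviality of $L\oplus L^{-1}$ for line bundles $L$ over $T^2$. The series \eqref{theta} is a quaternionic variant of the Zak transform \cite{Zak}, and gluing a bundle over a torus by constant anticommuting matrices is a device familiar from 't~Hooft's twisted boundary conditions \cite{tHooft}.

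Section 2 describes the two manifolds. Section 3 introduces the coordinates and proves the theorem.

\section{Quaternions and sphere bundles over the torus}

Write the quaternions as $\mathbb H=\mathbb C\oplus j\mathbb C$. Let $S^1$ be the unit circle of $\mathbb C$, and let $S^2$ be the sphere of purely imaginary unit quaternions. A quaternion $q\ne0$ defines a rotation $R_qv=qvq^{-1}$ of $S^2$, with $R_qR_{q'}=R_{qq'}$ and $R_{-q}=R_q$. For $q=e^{i\alpha}$, this is the rotation by $2\alpha$ about the $i$-axis.

On $X=\mathbb R\times S^1\times S^2$, consider the diffeomorphisms
\[
a(t,z,v)=(t+1,\,z,\,R_jv),\qquad d(t,z,v)=(t,\,-z,\,R_iv).
\]
They commute because $ij=-ji$, and $d$ is an involution. For an odd number $p>0$, put
\[
\Lambda_0=\langle a^{2p}\rangle,\qquad \Lambda_1=\langle a^p,d\rangle .
\]
Both groups act freely and properly on the cylinder $\mathbb R\times S^1$, with quotient a torus. Hence $X/\Lambda_0$ and $X/\Lambda_1$ are oriented $S^2$ bundles over $T^2$. Since $a^p(t,z,v)=(t+p,z,R_jv)$, changing $p$ merely rescales the coordinate $t$.

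\begin{prop}\label{models}
The quotient $X/\Lambda_0$ is $T^2\times S^2$, and $X/\Lambda_1$ is the unique nontrivial orientable $S^2$ bundle over $T^2$.
\end{prop}

\begin{proof}
As $a^{2p}(t,z,v)=(t+2p,z,v)$, we have $X/\Lambda_0=(\mathbb R/2p\mathbb Z)\times S^1\times S^2$.

Isomorphism classes of smooth oriented $S^2$ bundles correspond bijectively to those of $SO(3)$ bundles \cite{Smale}, and over $T^2$ there is exactly one nontrivial class (see, e.g., \cite[Lemma 6.25]{MS}). So it suffices to see that $X/\Lambda_1$ is nontrivial as an $SO(3)$ bundle. With $t=px$ and $z=e^{\pi iy}$, a trivialization would give a continuous map $F\colon\mathbb R^2\to SO(3)$ such that $F(x+1,y)=R_jF(x,y)$ and $F(x,y+1)=R_iF(x,y)$. A continuous lift $f$ of $F$ to the unit quaternions would satisfy
\[
f(x+1,y)=\pm jf(x,y),\qquad f(x,y+1)=\pm if(x,y),
\]
each sign being constant. Computing $f(1,1)$ from $f(0,0)$ in two ways gives $ij=ji$, which is false.
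\end{proof}

\section{A quaternionic theta function and finite groups of diffeomorphisms}

Fix a smooth function $\varphi\colon\mathbb R\to\mathbb R$ which is positive on $(-1,1)$ and zero elsewhere. Define the smooth function $\theta\colon\mathbb R\times S^1\to\mathbb H$ by the locally finite sum
\begin{equation}\label{theta}
\theta(t,z)=\sum_{m\in\mathbb Z}\varphi(t-m)\,j^mz^{-m}.
\end{equation}

\begin{prop}\label{identities}
The function $\theta$ has no zeros, and
\[
j\,\theta(t,z)=\theta(t+1,z)\,z,\qquad i\,\theta(t,z)=\theta(t,-z)\,i .
\]
\end{prop}

\begin{proof}
At each point, the sum has either one non-zero term or two consecutive ones. Of two consecutive terms, one lies in $\mathbb C$ and the other in $j\mathbb C$, so they cannot cancel. The first identity follows by shifting the index $m$, and the second from $ij^m=(-1)^mj^mi$.
\end{proof}

Since $\theta$ has no zeros, the formula
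\[
[t,z,v]=(t,\,z,\,R_{\theta(t,z)}v)
\]
defines new smooth coordinates on all of $X$. The two identities of Proposition \ref{identities} give
\begin{equation}\label{ad}
a[t,z,v]=[t+1,\,z,\,R_zv],\qquad d[t,z,v]=[t,\,-z,\,R_iv].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be an odd prime. By Proposition \ref{models}, we may take $M=X/\Lambda_0$ or $M=X/\Lambda_1$. Put $\zeta=e^{2\pi i/p}$, and define two diffeomorphisms of $X$ of order $p$ by
\begin{equation}\label{bc}
b[t,z,v]=[t,\,\zeta z,\,v],\qquad c[t,z,v]=[t,\,z,\,R_\zeta v].
\end{equation}
All the rotations in \eqref{ad} and \eqref{bc} are about the $i$-axis. We read off that $c$ and $d$ commute with each of $a,b,c,d$, and that
\[
ab[t,z,v]=[t+1,\,\zeta z,\,R_{\zeta z}v]=cba[t,z,v].
\]
Thus $a^kb=c^kba^k$ for all $k\ge1$, and in particular $a^p$ commutes with $b$. So $a,b,c$ commute with $\Lambda_0$ and $\Lambda_1$, and descend to diffeomorphisms of $M$.

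Let $G\le\Diff(M)$ be generated by the maps induced by $a^2$, $b$ and $c$. In $G$, the element $c$ is central, and it has order $p$ because it rotates each fiber of $M$ by $4\pi/p$. The relations
\[
(a^2)^p=b^p=1,\qquad a^2b=c^2ba^2
\]
hold in $G$. They show that $G/\langle c\rangle$ is a quotient of $(\mathbb Z/p\mathbb Z)^2$ and, as $c^2\neq1$, that $G$ is not abelian. A non-abelian group of order dividing $p^3$ has order $p^3$, and its abelian subgroups, being proper, have index at least $p$. As $p$ can be arbitrarily large, $\Diff(M)$ is not Jordan.
\end{proof}

\end{document}
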